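\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}

\title{Persistence, Stability and Multimodal Cascades of Singular Periodic Solutions of an Equation With Two State-Dependent Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Periodic orbits of a singularly perturbed equation with two linearly state-dependent delays are studied. Humphries, Bernucci, Calleja, Homayounfar and Snarski constructed singular solutions with one and two maxima per period, and found numerically that they persist for $\eps>0$. We prove this, allowing any number of delays and of maxima. Near each nondegenerate regular singular solution there is a unique periodic orbit. It lies within the sharp distance $O(\eps\log(1/\eps))$, and its Floquet multipliers tend to zero or to the eigenvalues of a finite matrix. Nondegeneracy cannot be omitted. For two delays the gap in the known singular branches is filled by two explicit self-similar cascades, which meet at a solution with infinitely many maxima per period. The completed branches, including their folds, are shown to be limits of connected sets of periodic orbits.
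\end{abstract}

\section{Introduction}

We study periodic solutions of the delay differential equation (DDE)
\begin{equation}\label{two}
\eps\dot u(t)=-u(t)-K_1u(t-a_1-cu(t))-K_2u(t-a_2-cu(t))
\end{equation}
as $\eps\to0$. Replacing $u$ by $cu$, we take $c=1$. Most of our arguments apply to
\begin{equation}\label{dde}
\eps\dot u(t)=-u(t)-\sum_{i=1}^NK_i\,u(t-a_i-u(t)),
\end{equation}
where we assume throughout that
\[
0<a_1<\dots<a_N,\qquad K_i>0,\qquad K:=\sum_iK_i>1,\qquad K-K_1<1.
\]
For $N=2$ these are the assumptions of \cite{H16}. We write $\kappa=K-1$ and $b=\sum_iK_ia_i$.

The general theory of state-dependent DDEs is surveyed in \cite{HKWW}. For one delay, Mallet-Paret and Nussbaum proved the existence of slowly oscillating periodic solutions \cite{MN1} and determined their limiting shape from max-plus equations \cite{MN3}. For \eqref{dde} with $N=1$ this shape is a sawtooth, and in \cite{MN11a} they obtained detailed asymptotics and superstability. Much less is known for several delays. The existence theorem of \cite{MNP} requires the delays to agree at $u=0$. The bifurcations of \eqref{two} for $\eps$ of order one were explored in \cite{HDMU,CHK}, and a periodic orbit at one parameter value has recently been validated by computer \cite{BBCCL}. Further existence results announced by Mallet-Paret and Nussbaum are mentioned in \cite{H16}; we have not seen them.

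The closest work to ours is that of Humphries, Bernucci, Calleja, Homayounfar and Snarski \cite{H16}. They defined singular solutions for $\eps=0$, constructed unimodal ones and two types of bimodal ones, and located folds and cusps on the resulting branches. Persistence for $\eps>0$ was observed numerically and left unproved. Their branches also have a gap between the two bimodal types, which they suspected to contain a self-similar cascade of solutions with arbitrarily many maxima. We settle both questions.

Our main tool is a fixed point form of the equation which remains meaningful at $\eps=0$. With $\eta(t)=t-u(t)$, equation \eqref{dde} becomes
\begin{equation}\label{eta}
\eps\dot\eta(t)=t-G(\eta(t)),\qquad G(s)=b-\eps-\kappa s+\sum_iK_i\,\eta(s-a_i).
\end{equation}
For small $\eps$, $\eta$ advances rapidly until $G(\eta)$ reaches $t$. So its inverse is close to the running maximum of $G$. This is a counterpart for several delays of the max-plus equations of \cite{MN3}, and the running maximum is the familiar reflection map of Skorokhod \cite{Sk}. As in \cite{H16}, we treat discontinuous solutions as parametrised curves.

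A \emph{profile} of period $T$ is the graph $\Gamma$ in the $(t,s)$-plane, with jumps filled in, of a nondecreasing right-continuous function $\eta$ satisfying $\eta(t+T)=\eta(t)+T$. Its inverse function is $\tau(s)=\inf\{t:\eta(t)>s\}$. We parametrise $\Gamma$ by $\xi=t+s$. Then $u=t-s=\psi(\xi)$, where $\psi$ is $1$-Lipschitz and $2T$-periodic, and every such $\psi$ gives a profile. Profiles \emph{converge} if their periods converge and the functions $\psi$ converge locally uniformly. This is local Hausdorff convergence of the filled-in graphs of $u$.

\begin{definition}\label{def:sing}
Given a profile $\Gamma$, form $G$ with $\eps=0$, and let $\Phi_0\Gamma$ be the profile with inverse function $\sup_{s'\le s}G(s')$. A \emph{singular solution} is a fixed point of $\Phi_0$.
\end{definition}

A \emph{staircase with $p$ teeth} is a profile with $\eta=s_j$ on $[t_j,t_{j+1})$, where $t_j$ and $s_j$ are strictly increasing, $t_{j+p}=t_j+T$ and $s_{j+p}=s_j+T$. We call $\{t_j\}\times[s_{j-1},s_j]$ \emph{drop $j$} and $[t_j,t_{j+1}]\times\{s_j\}$ \emph{ramp $j$}. Thus $u$ jumps down on drops and has slope one on ramps.

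\begin{definition}\label{def:reg}
A staircase is a \emph{regular singular solution} if, for every $j$,
\begin{enumerate}[(R1)]
\item $G(s_j)=t_{j+1}$, $G<t_{j+1}$ on $(s_j,s_{j+1})$, and $G(s_{j+1}-)<t_{j+1}$;
\item exactly one of the delayed times $s_j-a_i$ is the time of a drop;
\item $t_j-s_j\ge-a_1$, so that no delay is negative.
\end{enumerate}
\end{definition}

At the point $(t,s)$ the right-hand side of \eqref{dde} is $G(s)-t$. So (R1) is the requirement of \cite{H16} that it vanish on ramps and be negative on drops. Define $\ell_i(j)$ by $s_j-a_i\in[t_{\ell_i(j)},t_{\ell_i(j)+1})$. Let $i(j)$ be the index in (R2), and put $k(j)=\ell_{i(j)}(j)$. Then
\begin{equation}\label{alg}
s_j=t_{k(j)}+a_{i(j)},\qquad t_{j+1}=b-\kappa s_j+\sum_iK_is_{\ell_i(j)}.
\end{equation}
Displacements $x_j$ of the drops and $y_j$ of the ramps obey
\begin{equation}\label{rec}
y_j=x_{k(j)},\qquad x_{j+1}=-\kappa y_j+\sum_iK_iy_{\ell_i(j)}.
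\end{equation}
By (R3), $\ell_i(j)\le j$. Hence the solutions $(x_j)_{j\in\Z}$ form a finite-dimensional space, which contains the constants.

\begin{definition}
The \emph{characteristic roots} are the eigenvalues of the shift $(x_j)\mapsto(x_{j+p})$ on this space. The singular solution is \emph{nondegenerate} if $1$ is an algebraically simple root. Equivalently, the only solutions of \eqref{rec} with $x_{j+p}-x_j$ independent of $j$ are the constants.
\end{definition}

In Section~\ref{sec:sing} we show that limits of periodic orbits are singular solutions, and construct the cascade (Theorem~\ref{thm:cascade}). In Section~\ref{sec:pers} we prove that a nondegenerate regular singular solution is approximated by a unique periodic orbit (Theorem~\ref{thm:pers}). In Section~\ref{sec:floq} we show that its characteristic roots are the nonzero limits of the Floquet multipliers (Theorem~\ref{thm:floq}).

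Section~\ref{sec:two} applies this to \eqref{two}. Theorem~\ref{thm:two} gives a necessary and sufficient condition for persistence, which all the singular solutions of \cite{H16} satisfy, together with the leading correction to the period and stability criteria. Section~\ref{sec:branch} treats whole branches, with no regularity or nondegeneracy assumption, and Section~\ref{sec:conc} records what remains open.

\section{Singular Solutions}\label{sec:sing}

We first relate $\Phi_0$ to the DDE. Multiplying $t$, $s$, $a_i$ and $\eps$ by a common factor leaves \eqref{eta} unchanged, so periods can be rescaled to $1$ when convenient.

\begin{lemma}\label{lem:phi}
Let $\eps>0$ and let $\Gamma$ be a profile of period $T$ with $\eta$ Lipschitz. The equation $\tau'=\eps/(\tau-G)$ has a unique solution with $\tau>G$ and $\tau(s+T)=\tau(s)+T$. Let $\Phi_\eps\Gamma$ be the profile with inverse function $\tau$, and put $M(s)=\sup_{s'\le s}G(s')$. Then
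\begin{equation}\label{sqrt}
0<\tau-M\le(\eps^2+2\eps T)^{1/2},\qquad 0\le M-G\le\kappa T.
\end{equation}
The periodic solutions of \eqref{dde} are the fixed points of $\Phi_\eps$. The map $\Phi_0$ is continuous in the profile and the parameters, and every limit of periodic solutions as $\eps\to0$ is a singular solution.
\end{lemma}

\begin{proof}
The difference $D=\tau-G$ satisfies $D'=\eps/D-G'$. It stays positive, and $D(T)$ is bounded below independently of $D(0)$. The map $D(0)\mapsto D(T)$ has derivative in $(0,1)$, and $D(T)<D(0)$ for large $D(0)$. It therefore has a unique fixed point, which depends continuously on the data, and smoothly in smooth families.

Since $\tau$ increases, $E=\tau-M$ is positive. We have $E\le D$ and $M'\ge0$, so $EE'\le E\tau'\le\eps$. At some point $\tau'=1$, and there $E\le\eps$. This gives the first bound in \eqref{sqrt}. The second holds because $G(s)+\kappa s$ is nondecreasing.

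On a periodic solution, $\eps\ddot\eta=1$ at any zero of $\dot\eta$. As $\dot\eta$ is periodic with mean one, $\dot\eta>0$ (compare \cite{MN1,HDMU}). Thus \eqref{eta} is equivalent to $\Gamma=\Phi_\eps\Gamma$.

Two profiles of the same period are close exactly when $\eta(t-h)-h\le\tilde\eta(t)\le\eta(t+h)+h$ for a small $h$. If the parameters differ by $O(h)$, the same inequalities with $O(h)$ in place of $h$ pass to $G$ and then to $M$. So $\Phi_0$ is continuous, and the last assertion follows from \eqref{sqrt}.
\end{proof}

Near a regular singular solution, $\Phi_0$ is essentially finite-dimensional.

\begin{lemma}\label{lem:collapse}
Let $\Gamma^0$ be a regular singular solution with $p$ teeth. If $\Gamma$ and the parameters are close to those of $\Gamma^0$, then $\Phi_0^3\Gamma$ is a staircase with $p$ teeth, even if the parameters differ between the three steps. On staircases near $\Gamma^0$, $\Phi_0$ acts by
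\[
s_j^+=t_{k(j)}+a_{i(j)},\qquad t_{j+1}^+=b-\kappa s_j^++\sum_iK_is_{\ell_i(j)}.
\]
\end{lemma}

\begin{proof}
Let $t_j,s_j,G^0$ belong to $\Gamma^0$, and fix a small $\delta$. By (R1), $G$ is strictly below its running maximum on $[s_{j-1}+\delta,s_j-\delta]$. So the first image contains vertical segments $\{t_j'\}\times[s_{j-1}+\delta,s_j-\delta]$.

For a profile containing such segments put $s_j'=t'_{k(j)}+a_{i(j)}$. By (R2),
\[
G\le G^0(s_j-)+O(\delta)\ \text{ on }[s_j-\delta,s_j'),\qquad G(s_j')\ge t_{j+1}-O(\delta).
\]
The running maximum is therefore constant on $[s_{j-1}+\delta,s_j')$, and at $s_j'$ it jumps to within $O(\delta)$ of $t_{j+1}$. So the second image agrees with a staircase outside $O(\delta)$-neighbourhoods of the corners $(t_{j+1},s_j)$.

For a profile with this last property, every delayed term in $G$ is constant on $[s_j',s_j+\delta]$. Hence $G$ decreases there, and the running maximum equals $G(s_j')$ on $[s_j',s_{j+1}')$. This proves both assertions.
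\end{proof}

For the rest of this section $N=2$. Write
\[
\frac{a_1}{T}=n+\alpha,\qquad \frac{a_2-a_1}{T}=m+\theta,\qquad q=1-\theta,
\]
with integers $n,m\ge0$ and $0\le\theta<1$. Rescale the period to $1$, put $\sigma=s-\alpha$, and measure $\eta$ in this coordinate, so that $u=t-\eta-\alpha$. Since $u$ is periodic, $n$ and $m$ drop out:
\begin{equation}\label{G2}
G(\sigma)=C_0-\kappa\sigma+K_1\eta(\sigma)+K_2\eta(\sigma-\theta),\qquad C_0=(1+K)\alpha+K_2\theta.
\end{equation}

The profiles of \cite{H16} are now easily described. The \emph{unimodal} profile has $\eta=0$ on $[0,1)$ and $C_0=1+K_2$. It is regular when $K_2/\kappa<\theta<1$. The \emph{bimodal} profiles have $\eta=0$ on $[0,t_*)$ and $\eta=\theta$ on $[t_*,1)$, with $0<\theta<t_*<1$ and
\begin{equation}\label{tstar}
C_0=1+\kappa\theta,\qquad t_*=G(0)=1-K_2+\kappa\theta+K_2\eta(q).
\end{equation}
They are of type I if $t_*>q$ and of type II if $t_*<q$. Since $G$ decreases between its jumps, (R1) need only be checked at $\sigma=t_*$ and $\sigma=t_*+\theta$ modulo $1$. So these profiles are regular exactly when
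\begin{equation}\label{bim}
\begin{aligned}
&\text{type I:}&& K_2\theta<\kappa(t_*-q)\quad\text{and}\quad K_1\theta<\kappa(t_*-\theta),\\
&\text{type II:}&& \max\{K_1,1\}\,\theta<\kappa(t_*-\theta).
\end{aligned}
\end{equation}
All these profiles have $\min u=-a_1+nT$ in the original variables, so (R3) holds.

\begin{remark}\label{rem:corr}
Conditions \eqref{bim} are what the definition of singular solution in \cite{H16} requires, and we always understand the bimodal solutions of that paper to satisfy them. The hypotheses printed in its arXiv version differ in two places. For type II the inequalities for $K_1\ge1$ and $K_1<1$ are interchanged. For type I the second inequality is missing, and it is not automatic. For example, $a_1=1$, $a_2=4.48$, $K_1=1.5$, $K_2=0.5$, $n=0$, $m=1$ satisfy the printed hypotheses, with $T=2.52$, $t_*T=2.22$ and $\theta T=0.96$. But $K_1\theta T=1.44>1.26=\kappa(t_*-\theta)T$, so by Lemma~\ref{lem:phi} this profile is not a limit of periodic solutions.
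\end{remark}

We now construct a profile for every $\theta$. Let $K_1>1$, so that $\kappa>K_2$, and set
\[
r=\frac{K_2}{K},\qquad \zeta=\frac{K_1\theta}{K_2q}-1,\qquad \sigma_j=\frac{K_2q}{K_1}(\zeta+r^j).
\]
Then $\sigma_{-1}=1$, $\sigma_0=\theta$ and $\sigma_{j-1}-\sigma_j=qr^j$. Let
\begin{equation}\label{p}
p=1+\#\bigl\{j\ge0:\ r^j>\max\{-\zeta,(K_1-1)\zeta\}\bigr\}.
\end{equation}
Thus $p=1$ exactly when $\theta=0$ or $\theta\ge K_2/\kappa$, and $p=\infty$ exactly when $\theta=r$. For $p=1$ let $\Gamma(K_1,\theta)$ be the unimodal profile. Otherwise let it be the profile with $p$ teeth given by $\eta=0$ on $[0,t_*)$ and
\[
\eta(t)=\inf\{\sigma_j:\ 0\le j\le p-2,\ t<q+\sigma_j\}\ \text{ on }[t_*,1),\qquad
t_*=\begin{cases}q+K\sigma_{p-1},&\zeta<0,\\ q(1+K_2\zeta),&\zeta\ge0.\end{cases}
\]
For $p=2$ these are the bimodal profiles.

Put $t_\flat=1-K_2+\kappa\theta$. Let $\cU$ be the open set of $(K_1,\theta)\in(1,\infty)\times\R/\Z$ for which either $\theta>K_2/\kappa$ or
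\begin{equation}\label{C}
K_1\theta<\kappa(t_\flat-\theta).
\end{equation}
This inequality is linear in $\theta$. It holds at $\theta=0$, and at $\theta=K_2/\kappa$ it reads $K_2<(K_1-1)^2$. So $\cU$ contains every $\theta$ precisely when $K_1>1+\sqrt{K_2}$, and in particular when $K_1\ge2$. For $p=2$ and $\zeta>0$, \eqref{C} is the second type I condition in \eqref{bim}, so this threshold is sharp for the family.

\begin{theorem}\label{thm:cascade}
For $(K_1,\theta)\in\cU$ the profile $\Gamma(K_1,\theta)$ is a singular solution when
\begin{equation}\label{tent}
\alpha=R(K_1,\theta):=\frac{1+\min\{(K_1-1)\theta,\ K_2(1-\theta)\}}{1+K_1+K_2}.
\end{equation}
It depends continuously on $(K_1,\theta)$, and is regular unless $\max\{-\zeta,(K_1-1)\zeta\}\in\{0,1,r,r^2,\dots\}$. It is also locally unique: any singular solution for which $(K_1,\theta,\alpha,\Gamma)$ is close to a member of this family has $\alpha=R(K_1,\theta)$, and is a small time shift of $\Gamma(K_1,\theta)$.
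\end{theorem}

\begin{proof}
\emph{Step 1: a reduced problem.} Let $0<\theta<1$. Suppose that $0\le\eta\le\theta$ on $[0,1)$, $\eta(1)=1$, $\tau(0)>0$, and
\begin{equation}\label{window}
\tau(\sigma)=\max_{[0,\sigma]}G,\qquad G(\sigma)=C_0-\kappa\sigma+K_2\bigl(\eta(\sigma+q)-1\bigr)\qquad(0\le\sigma\le\theta).
\end{equation}
We claim that the only solution is $\Gamma(K_1,\theta)$, with $C_0=1+\min\{\kappa\theta,K_2\}$. This value of $C_0$ is equivalent to \eqref{tent}.

Suppose $\eta$ jumps at time $t\le1$ from a level $\sigma>0$. Then $\tau(\sigma)=t$ and $\tau<t$ on $[0,\sigma)$, so $G(\sigma)=t\ge G(0)$. Hence $K_2\eta(\sigma+q)\ge\kappa\sigma>K_2\sigma$, so $\eta(\sigma+q)>\sigma$. We have shown that at such a jump
\begin{equation}\label{record}
G(\sigma)=t\le\sigma+q.
\end{equation}
If $\eta(1-)=0$ the profile is unimodal, $C_0=1+K_2$, and $G(\theta)\le G(0)$ gives $\theta\ge K_2/\kappa$. Otherwise \eqref{record} gives $\eta(1-)=\sigma_0$ and $C_0=1+\kappa\theta$.

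Assume inductively that $\eta$ jumps from $\sigma_j>0$ to $\sigma_{j-1}$ at time $q+\sigma_j$. Then $G$ jumps upward at $\sigma_j$, and $\tau<q+\sigma_j$ on $[0,\sigma_j)$. So $t'=\tau(\sigma_j-)<q+\sigma_j$, and $\eta=\sigma_j$ on $[t',q+\sigma_j)$. Thus $G$ decreases on $[\max\{t'-q,0\},\sigma_j)$, and $\eta$ jumps at $t'$ from a level $\sigma'\le\max\{t'-q,0\}$. If $\sigma'>0$, then \eqref{record} gives $G(\sigma')=t'=q+\sigma'$, and
\[
\sigma_j-\sigma'=G(\sigma_j)-G(\sigma')=K_2(\sigma_{j-1}-\sigma_j)-\kappa(\sigma_j-\sigma').
\]
So $\sigma'=\sigma_{j+1}$ and the induction continues. If $\sigma'=0$, then $t'=G(0)$ is the time $t_*$ in \eqref{tstar}. There are three outcomes.
\begin{enumerate}[(a)]
\item The induction stops at $j$ with $t_*\le q$. Then $\eta(q)=\sigma_j$ and $t_*=q+K\sigma_{j+1}$. The conditions $\sigma_j>0\ge\sigma_{j+1}$ say that $r^{j+1}\le-\zeta<r^j$.
\item It stops at $j$ with $t_*>q$. Then $\eta(q)=0$ and $t_*=q(1+K_2\zeta)$. The conditions $G(t_*-q)\le G(0)$ and $t_*<q+\sigma_j$ say that $r^{j+1}\le(K_1-1)\zeta<r^j$.
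\item It never stops. Then $\zeta\ge0$, and $K_2\sigma_{j-1}\ge\kappa\sigma_j$ for all $j$. Letting $j\to\infty$ gives $\zeta=0$.
\end{enumerate}
These ranges are disjoint and cover $0<\theta<K_2/\kappa$, and in each we have found the stated profile. Conversely, for that profile $G$ decreases between jumps, and the values just computed at its jumps verify \eqref{window}. This proves the claim.

\emph{Step 2: existence.} The cases $\theta=0$ and $\theta>K_2/\kappa$ are immediate from \eqref{G2}. Otherwise $\eta=0$ on $[0,t_\flat)$, and $t_\flat>\theta$ by \eqref{C}. So \eqref{G2} reduces to \eqref{window} on $[0,\theta]$. On $(\theta,1)$,
\[
G(\sigma)-1=-\kappa(\sigma-\theta)+K_1\eta(\sigma)+K_2\eta(\sigma-\theta).
\]
For $\sigma<t_\flat$ the last two terms vanish. For $\sigma\ge t_\flat$ the sum is at most $K_1\theta-\kappa(t_\flat-\theta)<0$, because the last term appears only when $\sigma\ge t_\flat+\theta$ and is then less than $\kappa\theta$. Hence $\tau$ is the running maximum of $G$.

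Away from the excluded values all the inequalities above are strict and $q$ is not the time of a drop, which gives regularity. When $p$ changes, the step gained or lost has zero height ($\zeta<0$) or zero width ($\zeta>0$). Near $\zeta=0$ the levels $\sigma_j$ of large index are small. This gives continuity.

\emph{Step 3: local uniqueness.} Let the member of the family have parameters $(K_1^0,\theta^0)$. If $\theta^0>K_2/\kappa$, use Lemma~\ref{lem:collapse}. Otherwise let $\theta$ be a real number near $\theta^0$, possibly negative, and evaluate $t_\flat$ at $(K_1^0,\theta^0)$. Fix a small $\delta$, and let $\Gamma$ be a sufficiently close singular solution.

By Step 2, $\tau$ is constant on $[\theta^0+\delta,1-\delta]$. After a small time shift this constant is $1$, so $\eta(t)\le\theta^0+\delta$ for $t<1$. Also $\eta(t)\le\delta$ for $t\le t_\flat-\delta$. For $\sigma\in[1-\delta,1)$ the estimate of Step 2 now gives
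\[
G(\sigma)-1\le K_1\theta^0-\kappa(t_\flat-\theta^0)+O(\delta)<0\qquad\text{if }\theta\ge0,
\]
while $G(\sigma)-1\le K_2-\kappa+O(\delta)<0$ if $\theta<0$. So $\tau=1$ on $[\theta^0+\delta,1)$, and $\eta(0)\ge0$.

It follows that $\tau(0)\ge G(0)\ge C_0-K_2\ge t_\flat-O(\delta)$. Thus $\eta=0$ on $[0,\theta^0+2\delta]$. Then $G$ decreases on $[\max\{\theta,0\},\theta^0+\delta]$, so $\tau=1$ on $[\max\{\theta,0\},1)$. If $\theta\le0$ the profile is unimodal, and $G(0)=1$ gives \eqref{tent}. If $\theta>0$, Step 1 applies.
\end{proof}

\section{Singularly Perturbed Solutions}\label{sec:pers}

We return to general $N$. This section proves the following theorem.

\begin{theorem}\label{thm:pers}
Let $\Gamma^0$ be a nondegenerate regular singular solution with period $T$ and $p$ teeth. There is a neighbourhood of $\Gamma^0$ in which, for all sufficiently small $\eps>0$, equation \eqref{dde} has exactly one periodic solution $u_\eps$ up to time shifts. Its delays are positive, and it has exactly $p$ local maxima per period. Its period $T_\eps$ and, after a time shift, its profile differ from $T$ and $\Gamma^0$ by $O(\eps\log(1/\eps))$.
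\end{theorem}

We use the fixed point index for compact maps on closed convex sets, with its standard properties \cite{GD,N85}. We also use the mod $p$ theorem \cite{ZK,St,N85}: if $\nu$ is prime and a fixed point of $f$ is isolated as a fixed point of $f^\nu$, then its indices for $f$ and $f^\nu$ are congruent modulo $\nu$.

Let $X$ be the set of profiles of period $1$. Through $\psi$ it is a closed, convex, locally compact subset of $C(\R/2\Z)$. For $0<\eps\le1$ we extend $\Phi_\eps$ to $X$ by first replacing $\eta(t)$ with
\[
\inf_{h\ge0}\bigl\{\eta(t-h)+(\kappa+2)h/\eps\bigr\}.
\]
This operation is continuous and moves profiles by $O(\eps)$. By \eqref{sqrt} it fixes every profile in the range of $\Phi_\eps$. So the extended map has the same fixed points, and it tends to $\Phi_0$ uniformly on bounded sets.

\begin{lemma}\label{lem:index}
Let the delays be affine functions of a real parameter $\omega$, and let $\Gamma^0\in X$ be a regular singular solution for $\omega=\omega^0$. Let $\xi_*$ be interior to a drop, and put
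\[
\chi(\Gamma)=\psi(\xi_*)-\psi^0(\xi_*),\qquad f(\Gamma,\omega)=(\Phi_0\Gamma,\ \omega+\chi(\Gamma)).
\]
If $(\Gamma^0,\omega^0)$ is an isolated fixed point of $f$, its index is $\pm1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:collapse}, $f^3$ maps a neighbourhood into the $(2p+1)$-dimensional set of pairs (staircase, $\omega$). On this set $f$ is affine in the coordinates $t_j,s_j,\omega$, with linear part $B$, say. As the fixed point is isolated, $1$ is not an eigenvalue of $B$, and hence not of $B^\nu$ for any large prime $\nu$. The point is then isolated for $f^\nu$, and by commutativity its index for $f^\nu$ is $\operatorname{sign}\det(I-B^\nu)$. So its index for $f$ is congruent to $\pm1$ modulo every large prime.
\end{proof}

\begin{lemma}\label{lem:gap}
Suppose that periodic solutions satisfy $\min u\ge-a_1-o(1)$ as $\eps\to0$. Then for small $\eps$ we have $u>-a_1$, and there is a constant $\gamma>0$ such that $\xi(t)-\xi(t-a_i-u(t))\ge\gamma$ for all $t$ and $i$.
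\end{lemma}

\begin{proof}
Evaluating \eqref{dde} at the extrema shows that $0\le\max u\le-K\min u\le Ka_1+o(1)$. If $u(t)$ and $u(t-a_1-u(t))$ were both at most $-a_1+\gamma$, then
\[
\eps\dot u(t)\ge(1+K)\bigl(1-(K-K_1)\bigr)a_1-(1+K_1)\gamma-o(1).
\]
For small $\gamma$ and $\eps$ this contradicts $\dot u<1$. In particular $u$ never equals $-a_1$. The difference of the two values of $\xi$ is $2a_i+u(t)+u(t-a_i-u(t))$, and the result follows.
\end{proof}

We next need estimates for the transition layers. Let $\eps\to0$ along any sequence, and let $\eta$ be smooth profiles with $\dot\eta>0$ converging to a regular singular solution $\Gamma^0$. Let $\eta_+$ be the image under $\Phi_\eps$, which also converges to $\Gamma^0$. Write $\tau$ for the inverse of $\eta_+$ and $D=\tau-G=\eps/\tau'$. Positive constants $c,C$ are independent of $\eps$.

An arc of $\Gamma^0$ determines an interval of $\xi$, and so an arc of each nearby profile. An estimate holds \emph{inside} an arc if it holds uniformly on each compact subarc of its interior. We call $\eta$ \emph{steep} if $\dot\eta\ge c/\eps$ inside every drop, and \emph{flat} if $\dot\eta\le C\eps$ inside every ramp.

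Fix $j$, and write $i=i(j)$ and $k=k(j)$. For $h\in(s_{k-1},s_k)$ put $\rho(h)=a_i+\eta^{-1}(h)$. Then $\rho(h)\to s_j$, and by (R2)
\[
G(\rho(h))\to G^0(s_j-)+K_i(h-s_{k-1}).
\]
As $h$ varies, this limit increases from $G^0(s_j-)<t_j$ to $t_{j+1}$. Choose $h^-$ for which it is less than $t_j$. Choose $h^+$ for which it exceeds $t_j$ and is as close to $t_{j+1}$ as required. Put $\rho_j^\pm=\rho(h^\pm)$.

\begin{lemma}\label{lem:slope}
\begin{enumerate}[(i)]
\item For each small $\delta>0$, $D\ge c$ on $[s_{j-1}+\delta,\rho_j^-]$. Hence $\tau'=O(\eps)$ there, and $\eta_+$ is steep.
\item If $\eta$ is steep, then $G'\ge c/\eps$ on $[\rho_j^-,\rho_j^+]$ and
\begin{equation}\label{decay}
\dot\eta_+(t)\le C\eps+C\eps^{-1}e^{-c(t-\tau(\rho_j^-))/\eps^2}\qquad\text{for }\tau(\rho_j^-)\le t\le\tau(\rho_j^+).
\end{equation}
Hence $\eta_+$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
On the interval in (i), $\tau\ge t_j-o(1)$. For small $\delta'$ we have $G\le t_j-c$ on $[s_{j-1}+\delta,s_j-\delta']$ by (R1). On $[s_j-\delta',\rho_j^-]$ we have $G\le G(\rho_j^-)+\kappa\delta'+o(1)\le t_j-c$. This proves (i).

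For (ii), $G'(s)\ge K_i\dot\eta(s-a_i)-\kappa\ge c/\eps$. Now integrate $\eps\ddot\eta_+=1-G'(\eta_+)\dot\eta_+$, starting from the bound $\dot\eta_+\le C/\eps$ given by \eqref{sqrt}. Flatness follows because $\tau(\rho_j^-)\to t_j$ and $\tau(\rho_j^+)\ge G(\rho_j^+)$.
\end{proof}

\begin{lemma}\label{lem:defect}
Suppose that $\eta=\eta_+$ are periodic solutions converging to $\Gamma^0$. Put $t_j^\eps=\tau(\rho_j^-)$ and $s_j^\eps=\rho_j^-$. Then $t_{j+p}^\eps=t_j^\eps+T_\eps+O(\eps)$ and
\begin{equation}\label{defect}
s_j^\eps=t_{k(j)}^\eps+a_{i(j)}+O(\eps),\qquad
t_{j+1}^\eps=b-\kappa s_j^\eps+\sum_iK_is^\eps_{\ell_i(j)}+\frac{\eps}{\kappa}\log\frac1\eps+O(\eps).
\end{equation}
The profile is within $O(\eps\log(1/\eps))$ of the staircase $(t_j^\eps,s_j^\eps)$, and $u$ has exactly $p$ local maxima per period.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slope}(i), $\tau=t_j^\eps+O(\eps)$ on $[s_{j-1}+\delta,\rho_j^-]$. This gives the first two relations, and also $\rho_j^+-\rho_j^-=O(\eps)$. So $\eta=s_j^\eps+O(\eps)$ on $[t_j^\eps,t_{j+1}-\delta]$.

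Put $\rho^*=a_i+t_k^\eps+\eps$, so that $0\le\rho^*-\rho_j^+=O(\eps)$. Then
\[
G(\rho^*)=b-\kappa s_j^\eps+\sum_iK_is^\eps_{\ell_i(j)}+O(\eps).
\]
By \eqref{decay}, $D(\rho_j^+)=O(\eps^2)$. Since $D'\le\eps/D+\kappa$, we obtain $D(\rho^*)=O(\eps)$. On $[\rho^*,s_j+\delta]$, \eqref{decay} gives $G'=-\kappa+O(\eps)$. There $D$ increases from $O(\eps)$ to a value of order one, and
\[
\frac{d\tau}{dD}=\frac{\eps}{\eps+(\kappa+O(\eps))D}.
\]
So $\tau$ increases by $\kappa^{-1}\eps\log(1/\eps)+O(\eps)$ on this interval. This proves \eqref{defect} and the distance estimate.

Critical points of $u$ are points where $\tau'=1$, so they lie in the intervals $[\rho_j^-,s_j+\delta]$. Suppose $G'(s)=1$ in such an interval. The delayed times other than $s-a_i$ lie inside ramps, where $\dot\eta=O(\eps)$ and $\ddot\eta\le1/\eps$. Hence $\dot\eta(s-a_i)=K/K_i+O(\eps)$. By Lemma~\ref{lem:slope}(i) the time $s-a_i$ is later than $t_k^\eps$, so by part (ii) $\ddot\eta(s-a_i)\le-c/\eps^2$. Thus $G''(s)<0$, and $G'-1$ changes sign just once, from positive to negative.

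Now $(\tau'-1)'=-\beta(\tau'-1)+\beta(G'-1)$, where $\beta=\tau'^2/\eps$. So $e^{\int\beta}(\tau'-1)$ first increases and then decreases. It is negative at both ends of the interval and positive at $\rho_j^+$. It therefore has exactly two zeros, which give one minimum and one maximum of $u$.
\end{proof}

Variations $v$ of $\eta$ and $v_+$ of $\eta_+$, possibly complex, are related by
\begin{equation}\label{lin}
\eps\dot v_+=-G'(\eta_+)v_+-\phi(\eta_+),\qquad \phi(s)=\sum_iK_iv(s-a_i).
\end{equation}
We measure them by $z=v/(1+\dot\eta)$ and $z_+=v_+/(1+\dot\eta_+)$. Note that $-2z$ is the variation of $\psi$. The variation $w(s)=-\tau'(s)v_+(\tau(s))$ of $\tau$ satisfies
\begin{equation}\label{w}
w'=-\beta(w-\phi),\qquad\beta=\tau'^2/\eps=\eps/D^2.
\end{equation}
The pairs $(w,\phi)=(1,1)$ and $(\tau',G')$, which come from translations, also satisfy \eqref{w}. Put $H=G'+K=1+\sum_iK_i\dot\eta(\cdot-a_i)$ and $W=w/(\tau'+K)$. Then
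\begin{equation}\label{W}
W'=-\hat\beta\,(W-\phi/H),\qquad \hat\beta=\frac{\beta H}{\tau'+K}\ge\frac{\tau'^2}{\eps(\tau'+K)}.
\end{equation}
Moreover $|W|\le|z_+|\le K|W|$ and $|\phi/H|\le K\max_i|z(\cdot-a_i)|$. We draw two consequences.
\begin{enumerate}
\item[(M)] If a solution of \eqref{w} has $w=o(\tau'+K)$ at the left end of an interval and $\phi=o(H)$ uniformly on it, then $w=o(\tau'+K)$ uniformly on it.
\item[(A)] By the Cauchy--Schwarz inequality, the integral of $\hat\beta$ over a period is at least $c/\eps$. Suppose $z$ and $z_+$ grow at most exponentially in the past, at a rate independent of $\eps$. Then $W(s)$ is an average of $\phi/H$ over $(-\infty,s]$, and the weight lying more than $\nu$ periods back is at most $e^{-c\nu/\eps}$.
\end{enumerate}

Write $v\simeq(x,y)$ on an arc if $v=y-x\dot\eta+o(1+\dot\eta)$ inside it. This says that the arc is being translated by the vector $(x,y)$. \emph{Trough $j$} is the union of drop $j$ and ramp $j$, and \emph{peak $j$} is the union of ramp $j$ and drop $j+1$. The next lemma is the linearised form of Lemma~\ref{lem:collapse}, and it holds for $\eps>0$.

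\begin{lemma}\label{lem:lin}
Let $\eta$ and $\eta_+$ be steep and flat. Let $v,v_+$ satisfy \eqref{lin}, with $z,z_+$ locally bounded uniformly in $\eps$. Along a subsequence the following hold.
\begin{enumerate}[(i)]
\item There are numbers $x_j^+$ such that $z_+\to-x_j^+$ inside drop $j$.
\item If $z\to-x_j$ inside each drop $j$, then $v_+\simeq(x_j^+,y_j^+)$ on trough $j$, where $y_j^+=x_{k(j)}$.
\item If $v\simeq(x_j,y_j)$ on each trough $j$, then also $v_+\simeq(x_{j+1}^+,y_j^+)$ on peak $j$, and
\[
x_{j+1}^+=-\kappa y_j^++\sum_iK_iy_{\ell_i(j)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $v_+\simeq(x,y)$ is equivalent to $w=x-y\tau'+o(\tau'+K)$. On $[s_{j-1}+\delta,\rho_j^-]$ we have $\beta=O(\eps)$ and $w=O(1)$, and $\int|\phi|\le C\int H\le C$. So $w$ varies by $O(\eps)$ there, and along a subsequence $w\to x_j^+$ on the whole interval. This proves (i).

On $[\rho_j^-,\rho_j^+]$ the time $s-a_i$ lies inside drop $k$, and the other delayed times lie inside ramps. Hence $H\to\infty$ and $\phi=-x_kG'+o(H)$. The pair
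\[
(w+x_k\tau'-x_j^+,\ \ \phi+x_kG'-x_j^+)
\]
solves \eqref{w}, and its first component is $o(1)$ at $\rho_j^-$. Now (M) gives (ii), since $h^+$ can be chosen so that any compact part of ramp $j$ is covered.

On $[\rho_j^+,s_j+\delta]$ the time $s-a_i$ lies inside trough $k$, and the others still lie inside ramps. So $K_i\dot\eta(s-a_i)=G'+\kappa+o(1)$, and
\[
\phi=\hat x-x_kG'+o(H),\qquad \hat x=-\kappa x_k+\sum_iK_iy_{\ell_i(j)}.
\]
At $\rho_j^+$ we have $\tau'\to\infty$, so (ii) gives $w+x_k\tau'-\hat x=o(\tau')$ there. By (M), $w=\hat x-x_k\tau'+o(\tau'+K)$ on the whole interval. At its right end $\tau'\to0$, so $x_{j+1}^+=\hat x$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pers}]
\emph{Existence.} Shift time so that the midpoint of drop $0$ has $\xi=0$, and take $\xi_*=0$. Rescale a profile of period $1/\omega$ to period $1$, so that the parameters become $\omega a_i$ and $\omega\eps$. Put
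\[
f_\eps(\Gamma,\omega)=(\Phi_{\omega\eps}\Gamma,\ \omega+\chi(\Gamma)).
\]
Its fixed points are the periodic solutions with $\chi=0$. Any solution near $\Gamma^0$ can be shifted to satisfy $\chi=0$, by the intermediate value theorem.

By Lemma~\ref{lem:collapse}, a fixed point of $f_0$ near $\Gamma^0$ is a staircase satisfying \eqref{alg}. Its displacement from $\Gamma^0$ solves \eqref{rec} with $x_{j+p}-x_j=1/\omega-T$. Nondegeneracy and $\chi=0$ force the displacement to vanish. So the fixed point is isolated in a small closed ball, and has index $\pm1$ by Lemma~\ref{lem:index}. Since $f_\eps\to f_0$ uniformly, $f_\eps$ has fixed points in the ball for small $\eps$, and they all converge to $\Gamma^0$.

Lemmas~\ref{lem:gap} and~\ref{lem:defect} give the statements about delays and maxima. Subtract \eqref{alg} from \eqref{defect}. Nondegeneracy then shows that $T_\eps-T$ and, up to a common constant, $t_j^\eps-t_j$ and $s_j^\eps-s_j$ are $O(\eps\log(1/\eps))$.

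\emph{Uniqueness.} Suppose that along a sequence $\eps\to0$ there are two fixed points $(\psi_0,\omega_0)$ and $(\psi_1,\omega_1)$, at distance $d>0$. Interpolate linearly to obtain $(\psi_\mu,\omega_\mu)$ for $0\le\mu\le1$. Let $\Psi^0_\mu(\xi)=\omega_\mu^{-1}\psi_\mu(\omega_\mu\xi)$, a smooth profile of period $T_\mu=1/\omega_\mu$, and put $\Psi^\nu_\mu=\Phi_\eps^\nu\Psi_\mu^0$ for $\nu\le5$. All six paths have the same endpoints $\Psi_0$ and $\Psi_1$.

The quantities $z^\nu=-\partial_\mu\Psi_\mu^\nu/(2d)$ come from variations $v^\nu$, and consecutive variations satisfy \eqref{lin}. We have $|z^0|\le C(1+|\xi|)$. Each $z^\nu$ grows at most linearly, by periodicity, so (A) gives $|z^\nu|\le C(1+|\xi|)$. The profiles with $\nu\ge2$ are steep and flat.

Let $x_j^\nu(\mu)$ be the value of $-z^\nu$ at the midpoint of drop $j$, and $y_j^\nu(\mu)$ the value of $z^\nu$ at the midpoint of ramp $j$. Apply parts (i), (ii) and (iii) of Lemma~\ref{lem:lin} to the steps $2\to3$, $3\to4$ and $4\to5$ respectively. The lemma holds for every sequence of values of $\mu$, so its conclusions are uniform in $\mu$. In particular
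\[
y_j^5=x^4_{k(j)}+o(1),\qquad x_{j+1}^5=-\kappa y_j^5+\sum_iK_iy^4_{\ell_i(j)}+o(1).
\]
Differentiating $\Psi^5_\mu(\xi+2T_\mu)=\Psi^5_\mu(\xi)$ also gives $x_{j+p}^5-x_j^5=\partial_\mu T_\mu/d+o(1)$.

The averages $\bar x_j,\bar y_j$ over $\mu$ depend only on the endpoints, and so not on $\nu$. They therefore solve \eqref{rec} up to $o(1)$, with $\bar x_{j+p}-\bar x_j=(T_1-T_0)/d+o(1)$. Nondegeneracy gives $T_1-T_0=o(d)$ and $\bar x_j=\bar x_0+o(1)$. The condition $\chi=0$ gives $\bar x_0=O(|T_1-T_0|/d)$. Hence all the averages are $o(1)$.

On each trough or peak, $v^5\simeq(x(\mu),y(\mu))$ for the appropriate pair. Since $\Psi'=(1-\dot\eta)/(1+\dot\eta)$, it follows that inside that arc
\[
\frac{\partial}{\partial\mu}\Bigl[\Psi^5_\mu\Bigl(\xi+d\int_0^\mu(x+y)\Bigr)-d\int_0^\mu(x-y)\Bigr]=o(d).
\]
Integrating over $\mu$ gives $\Psi_1-\Psi_0=o(d)$ there. These arcs cover the profile, and $T_1-T_0=o(d)$. So $d=o(d)$, a contradiction.
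\end{proof}

\section{Floquet Multipliers}\label{sec:floq}

The variational equation along $u_\eps$ is \eqref{lin} with $\eta_+=\eta$ and $v_+=v$. A number $\lambda\ne0$ is a Floquet multiplier exactly when this equation has a nonzero solution in
\[
X_\lambda=\{v\in C(\R,\mathbb C):\ v(t+T_\eps)=\lambda v(t)\}.
\]
Mallet-Paret and Nussbaum \cite{MN11b} proved, for a class of equations containing \eqref{dde}, that a periodic solution whose nontrivial multipliers lie in the open unit disc is exponentially orbitally stable with asymptotic phase. We call such a solution \emph{stable}. We call it \emph{unstable} if a multiplier lies outside the unit circle.

\begin{theorem}\label{thm:floq}
In the setting of Theorem~\ref{thm:pers}, let $\delta>0$ be small. For all sufficiently small $\eps$:
\begin{enumerate}[(i)]
\item every multiplier of $u_\eps$ is within $\delta$ of $0$ or of a characteristic root;
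\item there is a multiplier within $\delta$ of every characteristic root;
\item within $\delta$ of a simple root there is exactly one multiplier, and it is algebraically simple.
\end{enumerate}
In particular $u_\eps$ is stable if all roots other than $1$ are inside the unit circle, and unstable if some root is outside it.
\end{theorem}

\begin{proof}
We first bound the multipliers. Let $v\in X_\lambda$ be a nonzero solution with $|\lambda|\ge1$, and let $Z(\xi)$ be the supremum of $|z|$ up to parameter $\xi$. By (A) and Lemma~\ref{lem:gap}, $Z(\xi)\le K^2Z(\xi-\gamma)$. Since $Z(\xi+2T_\eps)=|\lambda|Z(\xi)$, $|\lambda|$ is bounded independently of $\eps$.

Now let $\lambda$ range over a compact subset of $\mathbb C\setminus\{0\}$, and put $\|v\|=\max_{[0,T_\eps]}|z|$. By (A), equation \eqref{lin} defines a compact operator $L:v\mapsto v_+$ on $X_\lambda$, bounded uniformly in $\eps$. We claim that
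\begin{equation}\label{approx}
\lambda\to\lambda_0,\quad\|v\|=1,\quad\|v-Lv\|\to0\qquad\Longrightarrow\qquad\lambda_0\text{ is a root}.
\end{equation}
Indeed $z_+-z\to0$, so each conclusion of Lemma~\ref{lem:lin} for $v_+$ supplies the next hypothesis on $v$. Along a subsequence, then, $v\simeq(x_j,y_j)$ on trough $j$ and $v\simeq(x_{j+1},y_j)$ on peak $j$. Here $(x,y)$ solves \eqref{rec} and $x_{j+p}=\lambda_0x_j$. As $\|v\|=1$, we have $x\ne0$. This proves \eqref{approx}, and hence (i).

For (ii) let $(x,y)$ be an eigenvector for the root $\lambda_0$. Choose $v=\mathsf y(t)-\mathsf x(t)\dot\eta\in X_{\lambda_0}$, where $\mathsf x,\mathsf y$ are continuous and locally bounded uniformly in $\eps$, with $\mathsf x=x_j$ near the closed drop $j$ and $\mathsf y=y_j$ near the closed ramp $j$. Lemma~\ref{lem:lin} gives $\|v-Lv\|\to0$, while $\|v\|\ge c$.

Take a small closed disc about $\lambda_0$ containing neither $0$ nor any other root. By \eqref{approx}, $(I-L)^{-1}$ is uniformly bounded on its boundary. Multiplication by $\lambda^{-t/T_\eps}$ identifies $X_\lambda$ with $X_1$, changes norms by bounded factors, and makes $L$ holomorphic in $\lambda$. If the disc contained no multiplier, the maximum principle would bound $(I-L)^{-1}$ uniformly at $\lambda_0$. This contradicts the existence of $v$.

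For (iii) let $v_1$ be a Floquet solution with $\|v_1\|=1$ whose multiplier tends to the simple root $\lambda_0$. Its limit $x^1$ is an eigenvector; choose $j$ with $x_j^1\ne0$. If (iii) fails along a sequence, there is a solution $v$ independent of $v_1$ with
\[
v(t+T_\eps)=\lambda v(t)+\vartheta v_1(t),\qquad\lambda\to\lambda_0.
\]
Subtract a multiple of $v_1$ so that $v$ vanishes at the midpoint of drop $j$, and normalise so that $\|v\|+|\vartheta|=1$. Lemma~\ref{lem:lin} gives a limiting solution of \eqref{rec} with $x_j=0$ and $x_{l+p}=\lambda_0x_l+\vartheta_0x_l^1$. As $\lambda_0$ is simple, $\vartheta_0=0$ and $x=0$. Then $\|v\|+|\vartheta|\to0$, a contradiction.
\end{proof}

\section{Two Delays and Cusp-like Bifurcations}\label{sec:two}

For the solutions of Section~\ref{sec:sing} the roots can be written down. Define
\[
P(\lambda)=\begin{cases}\lambda^{2n+m+2}+\kappa\lambda^{n+m+1}-K_1\lambda^{m+1}-K_2,&p=1,\\
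\lambda^{2n+m+1}+\kappa\lambda^{n}-K_1\lambda^{m}-K_2,&p\ge2,\end{cases}
\]
and
\[
S=P'(1)=\begin{cases}1+n(1+K)+(m+1)K_2,&p=1,\\ 1+n(1+K)-m(K_1-1),&p\ge2.\end{cases}
\]
The number $S$ is the denominator in the formulae for the period in \cite{H16}. So $S\ne0$ for all the singular solutions constructed there.

\begin{theorem}\label{thm:two}
Let $\Gamma^0$ be a regular unimodal or bimodal solution of \eqref{two}, or a regular member of the family in Theorem~\ref{thm:cascade}. Its characteristic roots are the nonzero zeros of $P$ together with, if $p\ge3$, the solutions of $\lambda^{n+m+1}=-\kappa$.
\begin{enumerate}[(i)]
\item With the parameters held fixed, $\Gamma^0$ is a limit of periodic solutions as $\eps\to0$ if and only if $S\ne0$. In that case Theorems~\ref{thm:pers} and~\ref{thm:floq} apply, and
\begin{equation}\label{period}
T_\eps=T+\frac{\eps\log(1/\eps)}{(K_1+K_2-1)S}+O(\eps).
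\end{equation}
\item For small $\eps$, $u_\eps$ is unstable if $S<0$, or if $p\ge3$ and $K_1+K_2>2$.
\item Let $n=0$. For small $\eps$, $u_\eps$ is stable if $p=1$; if $p=2$ and $S>0$; and if $p\ge3$, $S>0$ and $K_1+K_2<2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X_\nu$ be the displacement of the drop at time $\nu T$. The first ramp after it is tied by the delay $a_1$ to the drop at $(\nu-n)T$, so its displacement is $X_{\nu-n}$. For $p=1$ the second delayed time lies on the ramp of period $\nu-n-m-1$. Then \eqref{rec} reads
\[
X_{\nu+1}=-\kappa X_{\nu-n}+K_1X_{\nu-2n}+K_2X_{\nu-2n-m-1}.
\]
For $p\ge2$ the last ramp of period $\nu$ is tied by $a_2$ to the drop at $(\nu-n-m)T$. Its delayed times lie on the first ramps of periods $\nu-n$ and $\nu-n-m$, so
\[
X_{\nu+1}=-\kappa X_{\nu-n-m}+K_1X_{\nu-2n}+K_2X_{\nu-2n-m}.
\]
These recurrences have characteristic polynomial $P$.

For $1\le j\le p-2$, the drop at $q+\sigma_j$ ends the ramp at level $\sigma_j$. That ramp is tied by $a_2$ to the same drop $n+m+1$ periods earlier. So the displacement of the drop satisfies $X^j_\nu=-\kappa X^j_{\nu-n-m-1}+\cdots$, where the omitted terms involve only $X$ and $X^{j-1}$, with $X^0_\nu=X_{\nu+1}$. The displacement of the drop at $t_*$ is determined by the others and does not affect them. The system is thus triangular. This gives the roots, and shows that nondegeneracy is equivalent to $S\ne0$.

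Suppose periodic solutions converge to $\Gamma^0$. By Lemma~\ref{lem:defect}, which does not assume nondegeneracy, the numbers
\[
X_\nu=t_{\nu p}^\eps-t_{\nu p}=X_0+\nu(T_\eps-T)+O(\eps)
\]
satisfy the recurrence above with the extra term $\kappa^{-1}\eps\log(1/\eps)+O(\eps)$. Therefore
\[
S\,(T_\eps-T)=\kappa^{-1}\eps\log(1/\eps)+O(\eps).
\]
This is impossible if $S=0$, and gives \eqref{period} otherwise. This proves (i).

If $S<0$ then $P$ has a real zero greater than $1$. If $K>2$ then $\kappa>1$. This gives (ii).

Let $n=0$. For $p=1$ the zeros of $P$ satisfy $\lambda^{m+2}=(1-K_2)\lambda^{m+1}+K_2$. The right-hand side is a convex combination, so $|\lambda|\ge1$ forces $\lambda=1$. For $p\ge2$ they satisfy $\lambda^{m+1}=K_1\lambda^m+1-K_1$, and the same argument applies if $K_1\le1$. If $K_1>1$, the zeros other than $1$ satisfy $\lambda^m=(K_1-1)(1+\lambda+\dots+\lambda^{m-1})$. They lie in the open unit disc when $m(K_1-1)<1$, that is when $S>0$. This gives (iii).
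\end{proof}

Formula \eqref{period} shows that the rate in Theorem~\ref{thm:pers} is sharp. The exceptional case $S=0$ occurs at the cusp-like points found in \cite{H16}. For example, take $a_1=1$, $a_2=9/2$, $K_1=2$, $K_2=1/2$, $n=0$ and $m=1$. Then \eqref{tent} gives a singular solution of period $7/(2+2\theta)$ for every $\theta\in[0,1/3]$. By Theorem~\ref{thm:two}, no regular solution in this segment is a limit of periodic solutions at these parameter values. So the statement that all regular singular solutions persist is false.

The roots of $\lambda^{n+m+1}=-\kappa$ appear when a third tooth does. For $n=m=0$ the new root is $-\kappa$, and for $n=0$, $m=1$ there is a pair $\pm i\sqrt\kappa$. This agrees with the period doubling and the complex unstable multipliers computed in \cite{H16} near trimodal solutions.

\section{Bifurcation Branches}\label{sec:branch}

Fix $a_1$ and $K_2$. Put $A=a_2/a_1$ and $\Theta=(a_2-a_1)/T=m+\theta$. By Theorem~\ref{thm:cascade}, each zero of
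\[
g_n(K_1,A,\Theta)=(A-1)\bigl(n+R(K_1,\theta)\bigr)-\Theta
\]
with $(K_1,\theta)\in\cU$ gives a singular solution. We call this zero set the $n$-th \emph{singular branch}. It includes the folds, the points where teeth are created, and the solutions with infinitely many teeth. Theorem~\ref{thm:pers} covers none of these, but the next theorem does.

\begin{theorem}\label{thm:branch}
Let $\pi=(K_1,A,\Theta)$ depend continuously on $(x,y)\in[0,1]\times[-1,1]$, with $A>1$, $\Theta>0$ and $(K_1,\theta)\in\cU$. Suppose that
\[
g_n(\pi(x,-1))<0<g_n(\pi(x,1))\qquad\text{for all }x.
\]
For all small $\eps$ there is a compact connected set of triples $(x,y,u)$, on which $x$ takes every value in $[0,1]$, such that $u$ is a periodic solution of \eqref{two} with positive delays and with the parameters and period given by $\pi(x,y)$. Uniformly on this set, as $\eps\to0$, $g_n(\pi(x,y))\to0$ and the rescaled profile of $u$ approaches $\Gamma(K_1,\theta)$.
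\end{theorem}

\begin{proof}
Rescale the period $T=(a_2-a_1)/\Theta$ to $1$. Take the delays to be $n+\alpha$ and $n+\alpha+\Theta$, with $\alpha$ an unknown. Define $\chi_\pi$ as in Lemma~\ref{lem:index}, using the point of $\Gamma(K_1,\theta)$ that lies on the drop at $t=0$ at a fixed small distance from its end. Put
\[
F_{\eps,\pi}(\Gamma,\alpha)=(\Phi_{\eps/T}\Gamma,\ \alpha+\chi_\pi(\Gamma)).
\]
By Theorem~\ref{thm:cascade} and compactness, there is $\delta>0$ such that $(\Gamma(K_1,\theta),R(K_1,\theta))$ is the only fixed point of $F_{0,\pi}$ in the closed ball of radius $\delta$ about it. Its index is locally constant in $\pi$. Regular members of the family are dense, so by Lemma~\ref{lem:index} the index is $\pm1$.

Let $\mathcal T$ be the set of $(x,y,\Gamma,\alpha)$ with $|y|<1$ and $(\Gamma,\alpha)$ in the open ball belonging to $\pi(x,y)$. On its closure consider the family of maps, indexed by $x$,
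\[
(\Gamma,\alpha,y)\longmapsto\Bigl(F_{\eps,\pi(x,y)}(\Gamma,\alpha),\ \ y-\bigl[(A-1)(n+\alpha)-\Theta\bigr]\Bigr).
\]
At a fixed point $n+\alpha=a_1/T$, so for $\eps>0$ we obtain a periodic solution.

For $\eps=0$ the bracket equals $g_n$ at fixed points of $F_{0,\pi}$, and so has the sign of $y$ when $y=\pm1$. Deforming it linearly to $y$ therefore creates no fixed points on the boundary of $\mathcal T$. The last component of the deformed map is zero, so the index is that of $F_{0,\pi(x,0)}$, namely $\pm1$. By uniform convergence, for small $\eps$ there are still no boundary fixed points and the index is unchanged.

The Leray--Schauder continuation principle \cite{GD,N85} states that such a family, with nonzero index, has a continuum of fixed points meeting both $x=0$ and $x=1$. As $\eps\to0$ these fixed points approach those for $\eps=0$, and Lemma~\ref{lem:gap} shows that the delays are positive.
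\end{proof}

\begin{corollary}\label{cor:branch}
\begin{enumerate}[(i)]
\item If $K_1>1+\sqrt{K_2}$, then for every $A>1$ and every $n\ge0$, equation \eqref{two} has a periodic solution near the $n$-th singular branch for all small $\eps$.
\item A solution on a singular branch with $0<\theta<K_2/\kappa$ and $S\ne0$ is a limit of periodic solutions at fixed parameters. This holds whether or not it is regular, and includes $p=\infty$.
\item Every solution on a singular branch is a limit of periodic solutions if $a_2$ is allowed to vary by $o(1)$.
\item Fix $A$. In the region $K_1>1+\max\{\sqrt{K_2},\,K_2+K_2^2\}$, each singular branch is a continuous graph $K_1=k_n(\Theta)$. Every compact arc of it, folds included, is the Hausdorff limit of connected sets of periodic solutions parametrised by $(K_1,u)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), $g_n$ is positive for small $\Theta$ and negative for large $\Theta$; let $y$ parametrise $\Theta$. For (ii), $\partial_\Theta g_n=-ST/(a_1(1+K))\ne0$ at the given point; use shrinking intervals of $\Theta$. For (iii), $g_n$ is strictly increasing in $A$.

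For (iv), the expression $(1+K_2q)/(1+K)$ in \eqref{tent} decreases strictly with $K_1$. The other expression does so when $\theta<1/(2+K_2)$. It gives the minimum only for $\theta\le K_2/\kappa$, and $K_2/\kappa<1/(2+K_2)$ in the stated region. So $g_n$ is strictly decreasing in $K_1$. Let $x$ parametrise $\Theta$ along the arc, and take $K_1=k_n(\Theta)-\delta y$ with $\delta$ small.
\end{proof}

As an example take $a_1=1$, $a_2=6$, $K_2=1/2$ and $n=0$, the main case computed in \cite{H16}. The leg between the folds has $m=1$ and
\[
\theta=\frac{K_1-7/2}{4K_1-13/2},\qquad \frac72<K_1<5.
\]
By \eqref{p} it is bimodal for $K_1<4.5549$ and for $K_1>4.7122$, to four decimals, as found in \cite{H16}. The gap between these values is filled by two cascades. They accumulate where $\theta=r$, that is at
\[
K_1=\tfrac12\bigl(5+\sqrt{19}\bigr)\approx4.679.
\]
The quadrimodal orbits of \cite{H16}, computed with $\eps=0.01$, occur near $K_1=4.673$.

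For every $p\ge3$ there is an open interval of $K_1$ on each side of the accumulation point on which, for small $\eps$, equation \eqref{two} has an unstable periodic orbit with exactly $p$ maxima per period. For each $K_1\in(7/2,5)$ and small $\eps$ it also has two stable unimodal orbits, with $m=0$ and $m=1$. Corollary~\ref{cor:branch}(iv) gives a connected set of periodic orbits which follows all three legs and turns at both folds.

\section{Conclusions}\label{sec:conc}

Writing the DDE as a regularised running maximum makes its singular limit continuous and, near a regular singular solution, finite-dimensional. This gives persistence, uniqueness and the limiting Floquet spectrum for the singular solutions of \cite{H16}, with the inequalities corrected as in Remark~\ref{rem:corr}. It also gives the cascade suspected there, with ratio $K_2/(K_1+K_2)$, and the persistence of the completed branches.

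Some questions remain. We have not shown that the connected sets of Theorem~\ref{thm:branch} are smooth curves, nor constructed period-doubled orbits, and we make no claim about uniqueness or stability at singular solutions that are not regular. When $K_1\le1+\sqrt{K_2}$, Theorem~\ref{thm:pers} still applies to every nondegenerate regular singular solution, but we have not described the whole branch outside $\cU$. Finally, the change of variable \eqref{eta} requires the same coefficient $c$ in every delay, and unequal coefficients would need a different approach.

\begin{thebibliography}{99}
\bibitem{BBCCL} J.B. van den Berg, M. Breden, M. Cadiot, K.E.M. Church, J.-P. Lessard, Computer-assisted proofs of periodic solutions of state-dependent delay equations beyond perturbative regimes, arXiv:2610.36216 (2026).
\bibitem{CHK} R.C. Calleja, A.R. Humphries, B. Krauskopf, Resonance phenomena in a scalar delay differential equation with two state-dependent delays, SIAM J. Appl. Dyn. Syst. 16 (2017), 1474--1513.
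\bibitem{GD} A. Granas, J. Dugundji, \emph{Fixed Point Theory}, Springer, New York, 2003.
\bibitem{HKWW} F. Hartung, T. Krisztin, H.-O. Walther, J. Wu, Functional differential equations with state-dependent delays: theory and applications, in \emph{Handbook of Differential Equations: Ordinary Differential Equations}, Vol. 3, Elsevier, 2006, 435--545.
\bibitem{H16} A.R. Humphries, D.A. Bernucci, R. Calleja, N. Homayounfar, M. Snarski, Periodic solutions of a singularly perturbed delay differential equation with two state-dependent delays, J. Dynam. Differential Equations 28 (2016), 1215--1263; arXiv:1411.6060.
\bibitem{HDMU} A.R. Humphries, O.A. DeMasi, F.M.G. Magpantay, F. Upham, Dynamics of a delay differential equation with multiple state-dependent delays, Discrete Contin. Dyn. Syst. 32 (2012), 2701--2727.
\bibitem{MN1} J. Mallet-Paret, R.D. Nussbaum, Boundary layer phenomena for differential-delay equations with state-dependent time lags, I, Arch. Rational Mech. Anal. 120 (1992), 99--146.
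\bibitem{MN3} J. Mallet-Paret, R.D. Nussbaum, Boundary layer phenomena for differential-delay equations with state-dependent time lags: III, J. Differential Equations 189 (2003), 640--692.
\bibitem{MN11a} J. Mallet-Paret, R.D. Nussbaum, Superstability and rigorous asymptotics in singularly perturbed state-dependent delay-differential equations, J. Differential Equations 250 (2011), 4037--4084.
\bibitem{MN11b} J. Mallet-Paret, R.D. Nussbaum, Stability of periodic solutions of state-dependent delay-differential equations, J. Differential Equations 250 (2011), 4085--4103.
\bibitem{MNP} J. Mallet-Paret, R.D. Nussbaum, P. Paraskevopoulos, Periodic solutions for functional differential equations with multiple state-dependent time lags, Topol. Methods Nonlinear Anal. 3 (1994), 101--162.
\bibitem{N85} R.D. Nussbaum, \emph{The Fixed Point Index and Some Applications}, Presses de l'Universit\'e de Montr\'eal, 1985.
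\bibitem{Sk} A.V. Skorokhod, Stochastic equations for diffusion processes in a bounded region, Theory Probab. Appl. 6 (1961), 264--274.
\bibitem{St} H. Steinlein, Ein Satz \"uber den Leray-Schauderschen Abbildungsgrad, Math. Z. 126 (1972), 176--208.
\bibitem{ZK} P.P. Zabre\u{\i}ko, M.A. Krasnosel'ski\u{\i}, Iterations of operators, and fixed points, Dokl. Akad. Nauk SSSR 196 (1971), 1006--1009.
\end{thebibliography}

\end{document}
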